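\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\CP}{\mathbb CP}
\newcommand{\HH}{\mathrm H}
\newcommand{\dd}{\mathrm d}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\scal}{\mathrm{scal}}

\title{\bf Galois coverings whose\\ Bauer--Furuta invariants are ghosts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Szymik asked whether the equivariant Bauer--Furuta invariant of a Galois covering of 4-manifolds can be non-zero when the ordinary invariants of the covering manifold and of all its quotients vanish. We show that it can, for every non-trivial finite group. If the group has a subgroup of index two, the covering manifold can be chosen simply connected, and the equivariant invariants distinguish infinitely many topologically equivalent free actions. For the other groups our general construction has positive first Betti number. We also prove Szymik's conjecture that, for a group of odd prime order $p$, the group containing the invariants of degree one has $p$-rank one. Finally, we obtain non-zero invariants for connected sums of arbitrarily many complex surfaces, and compute the Yamabe invariants of these sums.
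\end{abstract}

\section*{Introduction}

We show that Galois symmetries make the Bauer--Furuta invariants \cite{BF} strictly stronger. Let a finite group $G$ act freely on a 4-manifold $X$ with an invariant complex spin structure $\sigma$. Szymik \cite{Sz} defined an equivariant invariant $m_G(X,\sigma)$, together with a ghost map which sends it to the ordinary invariants of the quotients $X/H$ for $H\leqslant G$. For $G$ of prime order $p$, he proved that this map is injective in degree zero, and that it has a kernel in degree one if $p\geqslant5$; see \cite[Theorems 5.1 and 6.1]{Sz}. The second result concerns homotopy groups only, and he asked whether 4-manifolds realise the phenomenon. Can two free actions have the same ordinary but different equivariant invariants? Can $m_G(X,\sigma)$ be a \emph{ghost}, by which we mean a non-zero class whose associated ordinary invariants all vanish?

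As far as I know, no example has been given. Baraglia \cite{Bar} extended Szymik's congruence in degree zero to all finite groups and developed cohomological equivariant invariants. These vanish on equivariant connected sums in which both summands have invariant self-dual harmonic forms. Equivariant Bauer--Furuta invariants have also been studied by Nakamura \cite{Nak}, Sung \cite{Sung}, and Kato and Takata \cite{KT}. The exotic free actions of \c{S}uvaina \cite{Suv} are detected by the ordinary invariants of their quotients.

Sections 1 and 2 contain the tools. Theorem~\ref{thm:necks} extends Bauer's connected sum theorem \cite{Bau} to orbits of non-separating necks. Proposition~\ref{prop:zero} shows that the ghost map is injective in degree zero for every finite group.

Section 3 answers both questions under the hypotheses $b^1(X)=0$ and $b^+(X/G)\geqslant2$ of \cite{Sz}. By Theorem~\ref{thm:simply}, every finite group with a subgroup of index two has ghosts on simply connected manifolds. They distinguish infinitely many topologically equivalent actions for which all ordinary invariants of all quotients vanish, for all complex spin structures. The simplest example is the double covering
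\[
E(8)\,\#\,6K3\longrightarrow E(4)_{2,2}\,\#\,3K3 .
\]
These ghosts have degree three. Example~\ref{ex:six} has degree one, the least possible.

Section 4 treats odd primes. Theorem~\ref{thm:cyclic} shows that Szymik's ghost kernel has order exactly $p$. Its rank was known to lie between $1$ and $(p+1)/2$ and was conjectured to be $1$ in \cite{SzGhost}. Theorem~\ref{thm:all} then produces ghosts for every non-trivial finite group, at the price of allowing $b^1(X)>0$. I have not been able to decide whether a group of odd prime order has a ghost with both $b^1(X)=0$ and $b^+(X/G)\geqslant2$.

Section 5 gives ghosts of arbitrarily large degree. As an application, the computation of Yamabe invariants by Ishida and LeBrun \cite{IL}, which is limited to four summands, is carried out for any number of summands with suitable fundamental groups.

Unless stated otherwise, 4-manifolds are smooth, closed, oriented and connected, and actions preserve the orientation. The complex spin structure on a free $G$-manifold $X$ is always pulled back from a specified one on $X/G$. Its \emph{degree} is the virtual dimension of the Seiberg--Witten moduli space of $X/G$. We write $\TT$ for the circle group, $\SW$ for the integer Seiberg--Witten invariant, and $m$ for the ordinary Bauer--Furuta invariant. Characters of $G$ are written additively. For equivariant stable homotopy theory see \cite{tD,LMS}.

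\section{Connected sums of coverings}

A covering of a connected sum usually contains non-separating necks, and these are excluded in the gluing theorems of \cite{Bau} and \cite[Section 6.2]{Sz}. This section proves a version which allows them.

\subsection{The restricted monopole map}

Let $G$ act freely on a possibly disconnected $X$. Choose an invariant metric and an invariant reference connection $A$. With imaginary-valued forms understood, consider the monopole map on co-exact 1-forms:
\begin{align*}
\mu_A:\Omega^0(W^+)\oplus\dd^*\Omega^2&\longrightarrow\Omega^0(W^-)\oplus\Omega^+,\\
(\phi,a)&\longmapsto(D_A\phi+a\phi,\;F_A^++\dd^+a-\phi^2).
\end{align*}
The construction of \cite{BF} gives a class
\[
\bar m_G(X,\sigma)\in[S^V,S^W]^{\TT\times G},
\]
where $V$ is the index of $D_A$ and $W=\HH^+(X)$. It is independent of the choices, and it takes disjoint unions to smash products. Twisting $\sigma$ by a character of $G$ changes it by an automorphism of $\TT\times G$, which does not affect its vanishing. If $b^1(X)=0$, it is $m_G(X,\sigma)$.

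If $b^1(X)>0$, the invariant of \cite{BF} is the class of the family of maps $\mu_A$ over the Picard torus. To form this family, one divides by a complement of the constants in the gauge group. Every such $X$ in this paper contains a connected invariant domain with $b^1=0$. The gauge transformations whose logarithm has mean value in $2\pi i\ZZ$ on this domain form a $G$-invariant complement. With this choice the family is $(\TT\times G)$-equivariant, and $m_G(X,\sigma)$ denotes its class.

Let $\sigma'$ be a complex spin structure on $X/H$ whose pullback to $X$ is isomorphic to that of $\sigma$. A connection for $\sigma'$ with the same curvature as $A$ defines an $H$-fixed point of the Picard torus. The fibre there represents $\bar m_H(X,\sigma')$, up to a twist by a character. Hence
\begin{equation}\label{eq:fibre}
\bar m_H(X,\sigma')\neq0\quad\Longrightarrow\quad m_G(X,\sigma)\neq0 .
\end{equation}

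\subsection{Necks}

Let $G$ act freely on a possibly disconnected $X'$. Remove finitely many free orbits of disjoint balls, and join the boundary spheres in pairs by free orbits of necks. Call the resulting oriented $G$-manifold $X$. A complex spin structure on $X'/G$ induces one on $X/G$.

\begin{thm}\label{thm:necks}
There is an identification of the indices under which $\bar m_G(X,\sigma)=\bar m_G(X',\sigma)$.
\end{thm}

As in \cite[Section 3]{Bau}, we cut off the quadratic terms along the necks. We also use the fact, explained there, that the class can be computed on a ball which contains all zeros, and is unchanged by compact homotopies without zeros on the boundary. The additional step is to substitute $a=\dd^*\omega$ with $\omega$ self-dual. This makes the linear part invertible along a neck, whether or not it separates.

\begin{proof}
All choices will be $G$-invariant. Let $K$ be the complement of the balls, with a metric which is a round cylinder near $\partial K$ and a connection $A$ which is trivial there. Put $M_\infty=K\cup([0,\infty)\times\partial K)$. Let $M_L$ stand for either $X$ or $X'$. It is obtained from $K\cup([0,L]\times\partial K)$ by gluing the boundary spheres in pairs, or by adding fixed rotationally symmetric caps of positive scalar curvature. Extend $A$ trivially. Outside $K$ the metrics are conformally flat with $\scal\geqslant s_0>0$. The local Sobolev and elliptic constants are independent of $L$.

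\emph{The linear part.} For $u=(\phi,\omega)\in\Omega^0(W^+)\oplus\Omega^+$ put
\[
\ell u=(D_A\phi,\dd^+\dd^*\omega).
\]
We regard $\ell$ as an operator $L^2_{k+1}\oplus L^2_{k+2}\to L^2_k$, with $k=2$ unless stated otherwise. Outside $K$ the Weitzenb\"ock formulas for $D_A^2$ and for the Laplacian on $\Omega^+$ read $\nabla^*\nabla+\scal/4$ and $\nabla^*\nabla+\scal/3$. So $\|u\|\leqslant C\|\ell u\|$ for $u$ supported outside $K$, and likewise for the formal adjoint. In particular $\ell$ is Fredholm on $M_\infty$. The kernel of its second component consists of the $L^2$ harmonic self-dual forms, and has dimension $b^+(X')=b^+(X)$.

Multiply the kernel and the cokernel by a cutoff function which is $1$ on a large compact set. This gives spaces $N=N_0\oplus N_+$ and $F$ of compactly supported sections, where $N_+$ is the part consisting of forms, such that
\[
\tilde\ell(u,v)=(\ell u+v,\ \pr_Nu),\qquad v\in F,
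\]
is invertible on $M_\infty$. Let $\beta$ be a function on $M_L$ which falls from $1$ to $0$ along $[L/2,L]\times\partial K$, with derivatives $O(1/L)$. Applying the estimate on $M_\infty$ to $(\beta u,v)$ and the estimate outside $K$ to $(1-\beta)u$ gives
\[
\|(u,v)\|\leqslant C\|\tilde\ell(u,v)\|+O(1/L)\|u\| .
\]
The same holds for the formal adjoint. Thus $\tilde\ell$ is invertible on $M_L$ for large $L$, with uniformly bounded inverse for $k=0,1,2$. If $\tilde\ell(u,v)=(f,n)$ on $M_\infty$ with $f$ supported in a fixed compact set, then $(\beta u,v)$ solves the same equation on $M_L$ up to an error $O(1/L)\|(f,n)\|$. Hence the inverses, applied to such data and restricted to a fixed compact set, converge in operator norm to the inverse on $M_\infty$. From now on we use $\|\tilde\ell(u,v)\|$ as the norm of $(u,v)$.

\emph{The homotopy.} Let $\rho$ be a function with values in $[0,1]$, equal to $1$ on $K$, with $\|\dd\rho\|_{C^2}\leqslant\varepsilon\leqslant1$. Put $a=\dd^*\omega$ and
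\[
\Psi_\rho(u,v)=\bigl(\ell u+v+(\rho a\phi,\,F_A^+-\rho\phi^2),\ v,\ \pr_{N_+}\omega\bigr).
\]
On $M_L$ the projection $\pr_{N_+}$ is injective on harmonic forms, hence bijective on them by dimension. So $\dd^*$ identifies its kernel with $\dd^*\Omega^+=\dd^*\Omega^2$. After the first $v$ is removed by a linear homotopy, $\Psi_1$ is therefore the product of $\mu_A$ and a linear isomorphism.

We claim that there is an $r_0$ with the following property: for every $r$, if $\varepsilon$ is small enough, each zero of $\Psi_\rho$ of norm at most $r$ has norm at most $r_0$. This holds uniformly for large $L$, including $L=\infty$. Indeed, at a zero we have
\[
D_{A+\rho a}\phi=0,\qquad F^+_{A+\rho a}=\rho^2\phi^2+(\dd\rho\wedge a)^+ .
\]
The last term vanishes on $K$ and is bounded by $C\varepsilon r$ elsewhere. In the Weitzenb\"ock formula it is absorbed by the scalar curvature if $\varepsilon$ is small. On $K$ the quartic term dominates the scalar curvature. Therefore
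\[
\Delta|\phi|^2+\tfrac14s_0|\phi|^2\leqslant C\cdot\mathbf 1_K ,
\]
with $C$ independent of $r$, $\rho$ and $L$. The maximum principle and integration bound $\phi$ in $L^\infty\cap L^2$. The estimate for $\tilde\ell$ with $k=0$ bounds $a$ in $L^2_1\subset L^4$. The two equations now bound, in turn, $\phi$ in $L^2_1\cap L^4_1$, both $a$ and $\phi$ in $L^2_2$, then $a$ in $L^2_3$, and finally $\phi$ in $L^2_3$. This proves the claim. For $\rho=1$ the argument applies to all zeros.

Take $r=r_0+1$, and fix a compactly supported $\rho$ on $M_\infty$ which satisfies the corresponding bound. For large $L$, the linear homotopy from $1$ to $\rho$ shows that $\Psi_\rho$ on the ball of radius $r$ represents $\bar m_G(M_L,\sigma)$.

\emph{The limit.} In the coordinates $(f,n)=\tilde\ell(u,v)$, the first component of $\Psi_\rho$ is $f$ plus a compact map with values in the space $\mathcal V_\rho$ of sections supported in the support of $\rho$. So the class is unchanged if we restrict $f$ to $\mathcal V_\rho$. Now source and target no longer depend on $L$, and the maps converge uniformly on the ball to the map for $M_\infty$. The limit is a compact perturbation of a linear Fredholm map and has no zero on the boundary sphere, so it is bounded away from zero there. For large $L$ its class therefore agrees with those of both $X$ and $X'$.
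\end{proof}

We write $X_1\#_GX_2$ for the sum along one free orbit of necks. It covers $(X_1/G)\#(X_2/G)$.

\section{Degree zero}

The summands in our examples will have degree zero. This section puts their invariants into a form in which they can be multiplied.

\subsection{Orbit classes}

Suppose that $V=a\CC G$ and $W=a\CC G-\RR-\Lambda$ for a real representation $\Lambda$, with $\dim W^G\geqslant2$. If $b^1(X)=0$ and $b^+(X/G)\geqslant 2$, a structure of degree $d\geqslant0$ has indices of this form, with $\Lambda=d\RR G$ and $b^+(X/G)=2a-d-1$; see \cite[Section 4]{Sz}. By \cite[Proposition 2.5]{Sz},
\[
[S^V,S^W]^{\TT\times G}\cong[\CP(V)_+,S^{W-1}]^G .
\]
For a character $j$, write $V=\CC_j\oplus V'$, where $G$ acts on the line $\CC_j$ through $j$. The unit circle in $\CC_j$ is a $(\TT\times G)$-orbit with stabiliser $G_j\cong G$ and normal representation $\RR\oplus V'$. We identify the restriction of $V$ to $G_j$ with $a\CC G$ by a complex linear map. Put $\pi^G_\Lambda=[S^\Lambda,S^0]^G$. The collapse onto a tubular neighbourhood of the orbit and the restriction to $G_j$ give homomorphisms
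\[
\iota_j:\pi_\Lambda^G\longrightarrow[S^V,S^W]^{\TT\times G},\qquad
r_j:[S^V,S^W]^{\TT\times G}\longrightarrow\pi^G_{\Lambda+1}.
\]
In terms of projective spaces, $\iota_j$ is induced by collapsing $\CP(V')$. So there is an exact sequence
\begin{equation}\label{eq:exact}
\begin{split}
[\CP(V')_+,S^{W-2}]^G\longrightarrow\pi_\Lambda^G&\xrightarrow{\ \iota_j\ }[\CP(V)_+,S^{W-1}]^G\\
&\longrightarrow[\CP(V')_+,S^{W-1}]^G .
\end{split}
\end{equation}
An equivariant map on the tubular neighbourhood is determined by its restriction to a slice. For a class $f$ with indices of the same form, this gives
\begin{equation}\label{eq:product}
\iota_j(y)\wedge f=\iota_j(y\cdot r_jf).
\end{equation}
If $\Lambda=0$, the class $r_i\iota_j(1)\in\pi_1^G$ depends only on $j-i$. It is represented by a framed circle which $G$ rotates through the character $j-i$.

\subsection{The ghost map}

The next lemma is a stable form of the equivariant Hopf theorem, compare \cite[II.4]{tD} and \cite{SzHopf}. The argument is standard.

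\begin{lem}\label{lem:hopf}
Let $M$ be a compact complex $G$-manifold and $U$ a complex representation with $\dim M^H\leqslant\dim U^H$ for all $H\leqslant G$. A class in $[M_+,S^U]^G$ vanishes if, for every $H$, it has degree zero on each component of $M^H$ of dimension $\dim U^H$.
\end{lem}

\begin{proof}
Let $E$ be the function spectrum $F(M_+,S^U)$. Its geometric fixed point spectrum $\Phi^HE=F(M^H_+,S^{U^H})$ is connective. The group $\pi_0\Phi^HE$ is the permutation module for the Weyl group $WH$ on the components in question. Suppose that the class lifts to $\pi_0^G(E\mathcal F_+\wedge E)$ for a family $\mathcal F$ of subgroups, and let $H$ be maximal in $\mathcal F$. The obstruction to removing the conjugates of $H$ from $\mathcal F$ lies in $\HH_0(WH;\pi_0\Phi^HE)$. The norm map sends it to the collection of degrees on $M^H$. For a permutation module the norm map is injective, so the obstruction vanishes. By induction we reach the empty family.
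\end{proof}

\begin{prop}\label{prop:zero}
Let $b^1(X)=0$ and $b^+(X/G)\geqslant2$, and let $\sigma$ have degree zero.
\begin{enumerate}
\item The ghost map is injective.
\item If $G$ has prime order $p$, there are integers $n_j$ and $k$ with
\[
m_G(X,\sigma)=\sum_jn_j\iota_j(1)+k\,\iota_0([G]),\qquad \pm\SW(X,\sigma)=\sum_jn_j+kp .
\]
\item If $X/G$ is symplectic and $\sigma$ is canonical, then $m_G(X,\sigma)=\iota_0(u)$ for a unit $u$ of the Burnside ring $\pi_0^G$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), apply the lemma to $M=\CP(V)$ and $U=W-1=a\CC G-\CC$. Now write $V=\CC_0\oplus V'$ and apply it to $\CP(V')$. By \eqref{eq:exact}, a class lies in the image of $\iota_0$ if its degrees vanish on all components of the $\CP(V)^H$ which belong to non-trivial characters of $H$.

For (2), let the $n_j$ be the degrees on the components of $\CP(V)^G$. Then $m_G-\sum n_j\iota_j(1)=\iota_0(u)$ with $u^G=0$, so $u$ is a multiple of $[G]$.

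For (3), recall that the degrees are, up to sign, the Seiberg--Witten invariants of the quotients \cite[Theorem 3.3]{Sz}. By Taubes \cite{T1,T2} these are $\pm1$ for the canonical structures and zero for their non-trivial torsion twists. So $m_G=\iota_0(u)$, where all marks of $u$ are $\pm1$. Thus $u^2=1$.
\end{proof}

\subsection{Ordinary connected sums}

We collect some results of Bauer \cite[Corollary 1.6 and Section 4]{Bau}. For the trivial group and in degree zero, $r\iota(1)=(a-1)\eta$, where $\eta$ is the Hopf map. By \eqref{eq:product}, a sum of $k$ manifolds of degree zero has as its invariant a multiple of $\iota(\eta^{k-1})$. The invariants of negative degree vanish.

\begin{prop}[Bauer]\label{prop:bauer}
Let $Y$ be a connected sum of $k\geqslant2$ manifolds with $b^1=0$ and $b^+\geqslant2$, with complex spin structures of degree at most zero. Then $m(Y)=0$ if one of their Seiberg--Witten invariants is even, or if $k\geqslant5$, or if $k=4$ and $b^+(Y)\equiv0\bmod8$.
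\end{prop}

For summands which are minimal K\"ahler surfaces, the hypothesis on the degree can be dropped. Indeed, a non-zero invariant forces monopoles for every metric, and a monopole gives
\begin{equation}\label{eq:lebrun}
\int\scal^2\geqslant32\pi^2c_1(\sigma)^2 .
\end{equation}
On a minimal K\"ahler surface with $b^+\geqslant2$, the infimum of the left hand side is $32\pi^2$ times the square of the canonical class. For both facts see \cite{LeB}. So $m$ vanishes in positive degrees on such a surface.

\section{Degree three}

The class $\iota(\eta^3)$ often vanishes. We show that an involution obstructs every null-homotopy of it, and use this to construct ghosts on simply connected manifolds.

\subsection{The cube of the Hopf map}

Let $a\geqslant4$ be even. Let $\partial:S^{2a-3}\to\CP^{a-2}_+$ be the stable attaching map of the top cell of $\CP^{a-1}$, and let $x$ be the hyperplane class. The real $e$-invariant embeds the third stable stem in $\mathbb Q/\ZZ$, and $e(\eta^3)=1/2$.

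\begin{lem}\label{lem:e}
If a stable map $h:\CP^{a-2}_+\to S^{2a-6}$ pulls the generator back to $nx^{a-3}$, then $e(h\partial)=\pm an/48$.
\end{lem}

\begin{proof}
Regard $h$ as defined on the complement of an open disc in $\CP^{a-1}$. After suspension, the transverse preimage of a point is a compact 4-manifold $N$ whose framed boundary represents $\pm h\partial$. Relative to the boundary, its stable tangent bundle is $a$ times the hyperplane bundle, and $x^2[N,\partial N]=\pm n$. Since $a$ is even, $N$ is a spin null-bordism, with relative Pontryagin number $p_1=\pm an$. The $e$-invariant of its boundary is $\pm\hat A/2=\pm p_1/48$, see \cite{AS}.
\end{proof}

Every even $n$ occurs, so $\iota(\eta^3)=0$ unless $8$ divides $a$. This agrees with \cite[Lemma 3.5]{BF}. (The criterion printed in \cite[Corollary 1.6]{Bau} differs from it for $a\equiv4\bmod8$. Proposition~\ref{prop:bauer} only involves $a\equiv2\bmod4$.)

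\begin{prop}\label{prop:cube}
Let $G$ have order two and let $a\geqslant4$ be even. If $y\in\pi^G_{3\RR G}$ restricts to $\eta^3$ on the fixed points, then $\iota_0(y)\neq0$.
\end{prop}

\begin{proof}
Let $\chi$ be the complex sign representation, so that $V'=(a-1)\CC\oplus a\chi$. If $\iota_0(y)=0$, then by \eqref{eq:exact} the class $y$ comes from a stable $G$-map
\[
h:\CP(V')_+\longrightarrow S^{W-2}.
\]
Here $W-2$ has $2a-6$ trivial and $2a-3$ non-trivial real summands. On the fixed points, $h$ consists of maps $h_0:\CP^{a-2}_+\to S^{2a-6}$ and $h_1:\CP^{a-1}_+\to S^{2a-6}$. Let them pull the generator back to $n_0x^{a-3}$ and $n_1x^{a-3}$. We have $h_0\partial=\eta^3$, whereas $h_1$ is defined on the top cell. Lemma~\ref{lem:e} gives
\begin{equation}\label{eq:two}
an_0/48\in\tfrac12+\ZZ,\qquad an_1/48\in\ZZ .
\end{equation}

Add one more sign representation to the target, to obtain the complex representation $U=(a-3)\CC\oplus(a-1)\chi$. Pull its Thom class back to
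\[
K_G(\CP(V'))=R(G)[\xi]\big/\bigl((\xi-1)^{a-1}(\xi-\chi)^a\bigr),
\]
where $\xi$ is the hyperplane bundle. The inclusion $S^{W-2}\to S^U$ is non-equivariantly null. Hence, in the basis of powers of $\xi$, all coefficients of the pullback lie in the augmentation ideal of $R(G)$. So the pullback is $(1-\chi)\psi(\xi)$ with $\psi\in\ZZ[\xi]$.

Restrict this class to the two fixed components, evaluate at the non-trivial group element, and apply the Chern character. The Euler class of $U/U^G$ contributes the factor $2^{a-1}$, and $1-\chi$ becomes $2$. We obtain
\begin{align*}
\psi(e^x)&\equiv2^{a-2}n_0x^{a-3}\mod x^{a-1},\\
\psi(-e^x)&\equiv2^{a-2}n_1x^{a-3}\mod x^{a}.
\end{align*}
The sum of the residues at $\xi=\pm1$ of
\[
\frac{\psi(\xi)\,\xi^{a-1}\,\dd\xi}{(\xi-1)^{a-1}(\xi+1)^a}
=\frac{\psi(\xi)(\xi-1)}{(\xi-\xi^{-1})^a}\,\frac{\dd\xi}{\xi}
\]
is an integer, because numerator and denominator on the left are integral polynomials and the denominator is monic. Substituting $\xi=\pm e^x$, we find that this sum is
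\[
\frac14\Res_{x=0}\Bigl(\frac{x}{\sinh x}\Bigr)^a\bigl(n_0(e^x-1)-n_1(e^x+1)\bigr)\frac{\dd x}{x^3}
=\frac{n_0-n_1}8+\frac{an_1}{12}.
\]
The last term is an integer by \eqref{eq:two}, so $8$ divides $n_0-n_1$. As $a$ is even, $a(n_0-n_1)/48$ lies in $\frac13\ZZ$. This contradicts \eqref{eq:two}.
\end{proof}

\subsection{Involutions}

\begin{thm}\label{thm:involution}
Let $G$ have order two and act freely on $X_0$, with $b^1(X_0)=0$ and $b^+(X_0/G)\equiv3\bmod4$. Let $\sigma_0$ have degree zero, with $\SW(X_0,\sigma_0)$ odd. Let $Z$ be a connected sum of three manifolds, each with $b^1=0$, with $b^+\equiv3\bmod4$, and with a structure of degree zero whose Seiberg--Witten invariant is odd. Then
\[
m_G(X_0\#_G(G\times Z))\neq0 .
\]
\end{thm}

\begin{proof}
By Theorem~\ref{thm:necks} the invariant is $m_G(X_0)\wedge f$, where $f=m(Z)\wedge m(Z)$ and $G$ exchanges the factors. Non-equivariantly $m(Z)$ is $\eta^3$. So $r_0f$ is the norm $N(\eta^3)$, that is, the smash square with the exchange action. Its restriction to the fixed points is $\eta^3$. The map $f$ is $(\TT\times\TT)$-equivariant, and conjugation by $(1,-1)$ identifies $r_1f$ with $r_0f$.

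Expanding the smash square of a wedge shows that $N(\alpha+\beta)-N(\alpha)-N(\beta)$ is the transfer of $\pm\alpha\beta$. Since $2\eta^3=0$ and $\eta^6=0$, it follows that $2N(\eta^3)=0$.

Write $m_G(X_0)$ as in Proposition~\ref{prop:zero}(2). Then $n_0+n_1$ is odd, and after a twist we may assume that $n_0$ is odd and $n_1$ is even. By \eqref{eq:product} the invariant is $\iota_0(y)$ with $y=(n_0+k[G])N(\eta^3)$. The Dirac index on the quotient is a sum of four positive even numbers, so Proposition~\ref{prop:cube} applies.
\end{proof}

\subsection{Simply connected examples}

We use the notation $E(n)_{m_1,m_2}$ for elliptic surfaces. Their basic classes correspond to the divisors $iF+bF^1+cF^2$ with $0\leqslant i\leqslant n-2$, $0\leqslant b<m_1$ and $0\leqslant c<m_2$. Here $F$ is the regular fibre and $F^1,F^2$ are the multiple fibres. The invariants are $\pm\binom{n-2}{i}$. See \cite{GS} and \cite[Section 5.2]{Sz}.

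\begin{thm}\label{thm:simply}
Let $G$ be a finite group with a subgroup of index two. There are equivariantly homeomorphic, simply connected 4-manifolds $X_q$ with free $G$-actions, for $q=1,3,5,\dots$, with the following properties.
\begin{enumerate}
\item For every $H\leqslant G$, all ordinary Bauer--Furuta invariants of $X_q/H$ vanish.
\item There are at least $q$ structures $\sigma$ of degree three, with distinct Chern classes on $X_q$, such that $m_G(X_q,\sigma)\neq0$.
\end{enumerate}
The equivariant invariants distinguish infinitely many of these actions, and the quotients $X_q/G$ have infinitely many diffeomorphism types.
\end{thm}

\begin{proof}
By the Godeaux--Serre construction \cite{Ser}, the group $G$ acts freely and holomorphically on a smooth surface $X_0$ which is a complete intersection of hypersurfaces of any sufficiently divisible degree $d$. This surface is simply connected, and its canonical bundle is ample for large $d$. Both of its Chern numbers are divisible by $d$. Take $d$ divisible by $48|G|$. By Noether's formula, the holomorphic Euler characteristic of $X_0/G$ is then divisible by $4$. So $b^+(X_0/G)\equiv7\bmod8$. Put
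\[
Z_q=E(2)_q\#K3\#K3,\qquad X_q=X_0\#_G(G\times Z_q).
\]
For odd $q$ the surface $E(2)_q$ is homeomorphic to $K3$, so the $X_q$ are equivariantly homeomorphic.

The quotient $X_q/H$ is a connected sum of $1+3[G:H]$ minimal K\"ahler surfaces with $b^1=0$ and $b^+\geqslant3$. If $H\neq G$, there are at least seven summands. If $H=G$, there are four, and $b^+\equiv0\bmod8$. Now (1) follows from Proposition~\ref{prop:bauer} and the paragraph after it.

Use the canonical structures on $X_0/G$ and on $K3$, and any of the $q$ basic classes of $E(2)_q$. Let $H$ have index two. Theorem~\ref{thm:involution} shows that $m_{G/H}(X_q/H)\neq0$. By \cite[Theorem 3.3]{Sz}, this class is the restriction of $m_G(X_q)$ to the $H$-fixed points. This proves (2).

For a fixed metric, only finitely many complex spin structures of a given degree admit monopoles. So the number of structures as in (2) is finite for each $q$, and it is unbounded as $q$ varies. It depends only on the oriented diffeomorphism type of $X_q/G$, because $X_q$ is the universal covering.
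\end{proof}

For $G$ of order two the same proof works with $X_0/G=E(4)_{2,2}$, which gives the example in the introduction. With a larger group the degree can be lowered.

\begin{example}\label{ex:six}
Let $G=\ZZ/6$ and consider the universal covering
\[
X=E(120)\,\#\,6K3\longrightarrow E(20)_{6,6}\,\#\,K3 .
\]
Use the divisor $5F+F^1+F^2$ and the spin structure on $K3$. The resulting structure $\sigma$ has degree one. The divisor pulls back to $32F$ on $E(120)$, and $\binom{118}{32}$ is odd. The quotient of $X$ by $\ZZ/2$ is $E(60)_{2,2}\#3K3$. By Theorem~\ref{thm:involution}, the restriction of $m_G(X,\sigma)$ to $\ZZ/2$ is non-zero.

The associated ordinary invariants vanish by Proposition~\ref{prop:bauer}. Indeed, $X$ has seven summands, and its quotient by $\ZZ/2$ has four summands and $b^+=128$. The other two quotients have the summands $E(40)_{3,3}$ and $E(20)_{6,6}$. The basic classes of these which lie under $32F$ have invariants $\pm\binom{38}{10}$, $\pm\binom{18}4$ or $\pm\binom{18}5$, and these numbers are even. Thus $m_G(X,\sigma)$ is a ghost of degree one.
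\end{example}

\section{Degree one}

In this section $p$ is an odd prime. We compute the $p$-torsion in degree one for the group of order $p$, realise it by connected sums of two coverings, and then pass to arbitrary finite groups.

\subsection{The ghost kernel}

Let $G$ have order $p$, and let $V=a\CC G$ with $a\geqslant2$. For $\Lambda=\RR G$ or $\Lambda=\RR$, put $U=V-\CC-\Lambda$ and
\[
B(\Lambda)=[\CP(V)_+,S^U]^G\otimes\ZZ_{(p)} .
\]
For $p\geqslant5$ the group $B(\RR G)$ is the kernel of the ghost map in degree one, see \cite[Section 6.1]{Sz}. The first assertion below is the conjecture made in \cite{SzGhost}. Recall from the tom Dieck splitting that the $p$-primary part of $\pi_1^G$ is $\HH_1(BG)\cong\ZZ/p$.

\begin{thm}\label{thm:cyclic}
The group $B(\RR G)$ is cyclic and non-zero. It has order $p$ if $p\geqslant5$. The inclusion of the target spheres maps it onto $B(\RR)$. The maps $\iota_j$ all induce the same isomorphism $\HH_1(BG)\to B(\RR)$.
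\end{thm}

\begin{proof}
Localise at $p$. Put $E=F(\CP(V)_+,S^U)$ and $l=\dim\Lambda$. The fixed set of $\CP(V)$ consists of $p$ copies of $\CP^{a-1}$, and $\dim U^G=2a-3$. Hence $\pi_0\Phi^GE=0$, and $\pi_1\Phi^GE$ is free on classes $z_j$, one for each component, with Hurewicz image the generator of $\HH^{2a-4}(\CP^{a-1})$. Isotropy separation gives an exact sequence
\begin{equation}\label{eq:isotropy}
\pi_1\Phi^GE\longrightarrow\pi_0(E_{hG})\longrightarrow B(\Lambda)\longrightarrow0 .
\end{equation}

By Atiyah duality, $E_{hG}$ is the Thom spectrum of the oriented virtual bundle $U-T\CP(V)$ of rank $-l$ over $EG\times_G\CP(V)$. In the relevant range, the base has the homology of $BG\times\CP^\infty$. This is torsion-free in even degrees and killed by $p$ in odd degrees. The first $p$-torsion in the stable stems occurs in degree $2p-3$. So, unless $l=p=3$, the Hurewicz map is an isomorphism
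\[
\pi_0(E_{hG})\cong\HH_0(E_{hG};\FF_p).
\]
If $l=p=3$, it is onto, and its kernel is generated by $\alpha_1$ on the bottom cell. Let $v\in\HH^2(BG;\FF_p)$ be a generator and let $x$ be the equivariant hyperplane class. For $p=3$ the operation $P^1$ multiplies the Thom class by
\[
(2a-1)v^2-a\sum_j(x-jv)^2=-v^2\neq0 .
\]
So $\alpha_1$ on the bottom cell vanishes in homotopy with coefficients in $\ZZ/3$, which means that it is divisible by $3$. In all cases, therefore, $\pi_0(E_{hG})/p\cong\HH_0(E_{hG};\FF_p)$.

Now compare \eqref{eq:isotropy} with the same sequence for Borel cohomology $b^*=\HH^*_G(\CP(V);\FF_p)$. The even part of $b^*$ is $\FF_p[v,x]/(x^p-v^{p-1}x)^a$, and $b^*$ embeds in the Tate cohomology $b^*[v^{-1}]$. This identifies $\HH_0(E_{hG};\FF_p)$ with the part of $b^*[v^{-1}]/b^*$ in degree $\dim U-1$. Setting $v=1$, we get the quotient of
\[
R=\FF_p[x]/(x^p-x)^a
\]
by the polynomials of degree at most $ap-(l+3)/2$. Up to a unit, which is the Euler class of $U/U^G$, the image of $z_j$ is $(x-j)^{a-2}$ in the factor of $R$ at $x=j$ and zero in the other factors.

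The pairing $\langle f,\theta\rangle=\sum\Res f\theta\,(x^p-x)^{-a}\dd x$ on $R$ is perfect. It identifies the dual of our quotient with the space of polynomials $\theta$ of degree at most $(l-1)/2$. Since $p-1\geqslant2$, we have, up to a unit,
\[
\langle z_j,\theta\rangle=\Res_{t=0}\frac{\theta(j+t)\,\dd t}{t^2(1-t^{p-1})^a}=\theta'(j).
\]
As $\theta$ has degree less than $p$, these numbers vanish for all $j$ if and only if $\theta$ is constant. So $B(\Lambda)/p\cong\FF_p$, detected by $\theta=1$. This proves that $B(\Lambda)$ is cyclic and non-zero, of order $p$ unless $l=p=3$.

The inclusion of the target spheres multiplies by the Euler class of $\RR G-\RR$, a non-zero multiple of $v^{(p-1)/2}$. So it is an isomorphism modulo $p$. Finally, for $l=1$ the calculation shows that
\[
B(\RR)=\HH_1(EG\times_G\CP(V))=\HH_1(BG).
\]
Here $\iota_j$ is induced by the section of the Borel construction which is given by a fixed point.
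\end{proof}

\subsection{Sums of two coverings}

\begin{thm}\label{thm:odd}
Let $G$ have odd prime order $p$ and act freely on $X_1$ and $X_2$, with $b^1(X_i)=0$ and $b^+(X_i/G)\geqslant2$. Let $\sigma_i$ have degree zero, with $\SW(X_i,\sigma_i)$ prime to $p$. Let $X$ be obtained by joining $X_1$ to $X_2$ along one or more free orbits of necks. Then, after twisting $\sigma_2$ by a suitable character, $\bar m_G(X,\sigma_1\#\sigma_2)$ has order divisible by $p$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:necks} the class is $m_G(X_1)\wedge m_G(X_2)$, and its $p$-primary part lies in $B(\RR)=\HH_1(BG)$. Expand the factors as in Proposition~\ref{prop:zero}(2), with coefficients $n_i$ and $n'_j$. The terms which involve $[G]$ are transfers of non-equivariant classes of degree one. These have order at most two and can be ignored.

Let $c_t\in\HH_1(BG)$ be the $p$-primary part of $r_0\iota_t(1)$, formed with the indices of $X_2$. For $t\neq0$ it is the class of the quotient of a circle with a free action, so $c_t\neq0$. By \eqref{eq:product} and Theorem~\ref{thm:cyclic}, twisting $\sigma_2$ by $k$ gives the element
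\[
\sum_{i,j}n_in'_j\,c_{j+k-i}.
\]
As a function of $k$, this is the convolution of $c$ with two elements of the group ring $\FF_p[\ZZ/p]$. Their augmentations are $\pm\SW(X_1,\sigma_1)$ and $\pm\SW(X_2,\sigma_2)$. The ring is local, so they are units, and the function is non-zero.
\end{proof}

Thus 4-manifolds realise the image of a generator of Szymik's ghost kernel under the isomorphism $B(\RR G)\cong B(\RR)$, for every $p\geqslant5$.

\subsection{Arbitrary finite groups}

To make the ordinary invariants vanish, we need summands all of whose Seiberg--Witten invariants are even. We combine Gompf's construction \cite{Gom} with the link surgery of Fintushel and Stern \cite{FS}.

The invariants are computed by the product formula of Taubes \cite{T3}. Suppose that a 4-manifold is cut along separating 3-tori, and that some real cohomology class of degree two is non-zero on each of them. Then $\SW(\sigma)$ is the sum of the products of the relative invariants of the pieces, taken over the relative structures which glue to $\sigma$. For the product of a circle with the exterior of a two-component link, the relative invariants are the coefficients of the Alexander polynomial \cite{MT}.

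\begin{lem}\label{lem:even}
Every finite group $G$ acts freely on a simply connected 4-manifold $X_0$ with $b^+(X_0/G)\geqslant3$ and the following properties.
\begin{enumerate}
\item Some structure $\sigma_0$ of degree zero has $\SW(X_0,\sigma_0)=\pm2^{|G|}$.
\item For every $H\leqslant G$, all Seiberg--Witten invariants of $X_0/H$ are even, and its Bauer--Furuta invariants vanish in positive degrees.
\end{enumerate}
\end{lem}

\begin{proof}
Write $G$ as the quotient of the fundamental group of a closed oriented surface $\Sigma$ by the normal closure of loops $\gamma_1,\dots,\gamma_r$. The graphs of these loops and of two constant loops, in general position, form a closed pure braid in $S^1\times\Sigma$. Let $L_k$ be the $k$-twisted Whitehead link. Its components are unknotted and have linking number zero, and its Alexander polynomial is $k(t_1-1)(t_2-1)$. The Whitehead link $L_1$ is fibred.

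Remove a neighbourhood of the braid. Glue the exterior of $L_k$ to the boundary torus of the first constant strand, matching the longitude of the first link component with the meridian of the strand. Call the result $M_k$. To each of the $r+2$ boundary components of $S^1\times M_k$, glue the complement $E(1)^\circ$ of a neighbourhood of a regular fibre in $E(1)$. Match the meridian of the fibre with the meridian of the strand, or with the remaining longitude of $L_k$. Use the same gluing maps for $k=1$ and $k=2$, and call the resulting closed manifolds $Y_k$.

The manifold $M_1$ fibres over the circle. So the gluing maps can be chosen to make $Y_1$ a symplectic sum \cite{Gom} of copies of $E(1)$ with the product of $S^1$ and a closed fibred 3-manifold.

As $E(1)^\circ$ is simply connected, $\pi_1(Y_k)$ is the quotient of $\pi_1(M_k)$ by the peripheral subgroups. Killing the second meridian of $L_k$ turns its exterior into a solid torus, which fills the first strand back in. The second strand kills the circle factor of $S^1\times\Sigma$, and the others kill the $\gamma_i$. Thus $\pi_1(Y_k)=G$. The Euler number is $12(r+2)$ and the signature is $-8(r+2)$, so $b^+(Y_k)=2r+3$. Let $X_0$ be the universal covering $\tilde Y_2$.

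The product of $S^1$ with the link exterior has trivial image in $G$, so it lifts to $[G:H]$ copies in $\tilde Y_k/H$. Each copy is bounded by two separating 3-tori. The exteriors of $L_1$ and $L_2$ have the same homology relative to their boundaries. This identifies the cohomology classes and the complex spin structures for $k=1$ and $k=2$, compatibly with coverings. The symplectic class is non-zero on each of the tori, so the product formula gives
\[
\SW(\tilde Y_2/H,\sigma)=\pm2^{[G:H]}\,\SW(\tilde Y_1/H,\sigma).
\]
This proves the first half of (2). For the canonical structure of $Y_1$ it proves (1), by \cite{T1}.

Finally, $X_0/H$ is the union of copies of $E(1)^\circ$ with $S^1\times M$, where $M$ covers $M_2$. Since $b^1(X_0/H)=0$, the rational first homology of $M$ comes from its boundary. By duality so does the second. Hence the intersection form of $S^1\times M$ is zero. That of $E(1)^\circ$ is negative semi-definite. If $m(X_0/H,\sigma)\neq0$, there are monopoles for all metrics. Stretching along the flat 3-tori as in \cite{KM} shows that $c_1(\sigma)$ vanishes on them. So $c_1(\sigma)$ is a sum of classes supported in the pieces, and the degree $c_1(\sigma)^2/4$ is at most zero.
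\end{proof}

\begin{thm}\label{thm:all}
Every non-trivial finite group $G$ acts freely on a connected 4-manifold $X$, with $b^1(X/G)=0$ and $b^+(X/G)\geqslant2$, such that $m_G(X,\sigma)\neq0$ for some $\sigma$, while all ordinary Bauer--Furuta invariants of all quotients $X/H$ vanish. If $G$ is not a $2$-group, then $\sigma$ can be chosen of degree one.
\end{thm}

\begin{proof}
For $2$-groups use Theorem~\ref{thm:simply}. Otherwise let $P\leqslant G$ have odd prime order. Take $X_0$ from Lemma~\ref{lem:even}, and put $X=X_0\#_GX_0$ and $\sigma=\sigma_0\#\sigma_0$. Theorem~\ref{thm:odd} gives a structure $\sigma'$ on $X/P$ with $\bar m_P(X,\sigma')\neq0$. Twisting one summand by a character of $P$ does not change the isomorphism class of the pullback to $X$. So $m_G(X,\sigma)\neq0$ by \eqref{eq:fibre}.

The quotient $X/H$ is the connected sum of two copies of $X_0/H$ and $[G:H]-1$ copies of $S^1\times S^3$. Its invariants are the smash products of those of the summands \cite[Theorem 1.1]{Bau}. The product of the first two factors vanishes by Lemma~\ref{lem:even}(2) and Proposition~\ref{prop:bauer}.
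\end{proof}

\section{Higher degrees}

In Theorem~\ref{thm:odd} the group rotates a circle of gluing parameters. A group of larger rank can act freely on a torus of such parameters. We use this to treat long connected sums, and then discuss the case which remains open.

\subsection{Long connected sums}

\begin{thm}\label{thm:long}
Let $p$ be any prime, and let $G=(\ZZ/p)^n$ act freely and symplectically on $X_1,\dots,X_n$, with $b^1(X_i)=0$ and $b^+(X_i/G)\geqslant2$. Twist the canonical structures on the $X_i/G$ by a basis $j_1,\dots,j_n$ of the character group. Their sum $\sigma$ has degree $n-1$, and
\[
\bar m_G(X_1\#_G\cdots\#_GX_n,\sigma)\neq0 .
\]
\end{thm}

\begin{proof}
By Theorem~\ref{thm:necks} and Proposition~\ref{prop:zero}(3), the class is a unit of the Burnside ring times $\iota_{j_1}(1)\wedge\dots\wedge\iota_{j_n}(1)$. Forget the action of $\TT$. The product becomes the class in $\pi_n^G$ of a framed $n$-torus, which $G$ translates freely through $(j_1,\dots,j_n)$. So it lies in the summand $\pi_n(BG_+)$ of the tom Dieck splitting. Its Hurewicz image in $\HH_n(BG;\FF_p)$ is the cross product of generators of the $n$ groups $\HH_1(B\ZZ/p;\FF_p)$, and this is non-zero.
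\end{proof}

If the $X_i$ are minimal K\"ahler surfaces with holomorphic actions and $n\geqslant5$, all ordinary invariants of all quotients vanish by Proposition~\ref{prop:bauer} and \cite[Theorem 1.1]{Bau}. Such surfaces exist by \cite{Ser}. Hence there are ghosts in every degree $n-1\geqslant4$.

\begin{cor}
Let $Y_1,\dots,Y_n$ be minimal complex surfaces of general type with $p_g>0$ and fundamental group $(\ZZ/p)^n$. The Yamabe invariant of $Y=Y_1\#\cdots\#Y_n$ is
\[
-4\pi\sqrt{2\bigl(c_1^2(Y_1)+\dots+c_1^2(Y_n)\bigr)} .
\]
\end{cor}

\begin{proof}
Pull any metric on $Y$ back to the covering in Theorem~\ref{thm:long}. There it admits a monopole. Dividing \eqref{eq:lebrun} by the order of the group gives
\[
\int_Y\scal^2\geqslant32\pi^2\sum_ic_1^2(Y_i).
\]
The rest is the argument of \cite{IL}. The infimum of $\int\scal^2$ is subadditive under connected sums and equals $32\pi^2c_1^2(Y_i)$ on $Y_i$, so the bound is sharp. When this infimum is positive, the Yamabe invariant is minus its square root.
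\end{proof}

\subsection{The remaining case}

The manifolds in Theorem~\ref{thm:odd} have $b^1(X)\geqslant p-1$. For a group of odd prime order, we leave open whether ghosts exist with $b^1(X)=0$ and $b^+(X/G)\geqslant2$. In degree one and for $p\geqslant5$, Theorem~\ref{thm:cyclic} reduces this question to a single invariant with values in $\ZZ/p$. If the condition on $b^+$ is dropped instead, there are simply connected examples for a more elementary reason: the ordinary Bauer--Furuta invariant of the quotient forgets its chambered Seiberg--Witten invariants.

\begin{example}
Let $p$ be an odd prime. Let $Y$ be obtained from $E(1)_{p,p}$ by knot surgery \cite{FS} along a regular fibre, with Alexander polynomial
\[
\Delta(t)=p+(p-2)t+(5-4p)t^2+(p-2)t^3+pt^4 .
\]
Then $b^+(Y)=1$ and $G=\pi_1(Y)$ has order $p$. The universal covering $X$ arises from $E(p)$ by $p$ such surgeries. Its Seiberg--Witten invariants are the coefficients of $\Delta(t)^p(1-t)^{p-2}$. Let $\sigma$ correspond to the linear coefficient, which is zero.

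The $p$ structures on $Y$ under $\sigma$ have their Bauer--Furuta invariants in $[S^{\CC},S^{\RR}]^\TT=0$. By the product formula, their Seiberg--Witten invariants in the chamber corresponding to the K\"ahler chamber of $E(1)_{p,p}$ are $\pm p,\pm p,0,\dots,0$. The non-zero values come from the two multiple fibres. These numbers are the fixed point degrees of a lift of $m_G(X,\sigma)$ to $[\CP(V)_+,S^{W-1}]^G$.

If $m_G(X,\sigma)$ were zero, this lift would come from $[S^0,S^{W-1}]^{\TT\times G}$. Its degrees at the $p$ fixed points would then all equal the degree on the $(\TT\times G)$-fixed sphere. They are not all equal, so $m_G(X,\sigma)$ is a ghost.
\end{example}

\begin{thebibliography}{99}

\bibitem{AS} M. F. Atiyah, L. Smith, Compact Lie groups and the stable homotopy of spheres, Topology 13 (1974), 135--142.

\bibitem{Bar} D. Baraglia, Equivariant Seiberg--Witten theory, arXiv:2406.00642.

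\bibitem{Bau} S. Bauer, A stable cohomotopy refinement of Seiberg--Witten invariants: II, Invent. Math. 155 (2004), 21--40.

\bibitem{BF} S. Bauer, M. Furuta, A stable cohomotopy refinement of Seiberg--Witten invariants: I, Invent. Math. 155 (2004), 1--19.

\bibitem{tD} T. tom Dieck, Transformation groups, de Gruyter, 1987.

\bibitem{FS} R. Fintushel, R. Stern, Knots, links, and 4-manifolds, Invent. Math. 134 (1998), 363--400.

\bibitem{Gom} R. Gompf, A new construction of symplectic manifolds, Ann. of Math. 142 (1995), 527--595.

\bibitem{GS} R. Gompf, A. Stipsicz, 4-manifolds and Kirby calculus, Amer. Math. Soc., 1999.

\bibitem{IL} M. Ishida, C. LeBrun, Curvature, connected sums, and Seiberg--Witten theory, Comm. Anal. Geom. 11 (2003), 809--836.

\bibitem{KT} T. Kato, D. Takata, Seiberg--Witten theory on finite covering spaces of spin 4-manifolds, arXiv:2201.07492.

\bibitem{KM} P. Kronheimer, T. Mrowka, The genus of embedded surfaces in the projective plane, Math. Res. Lett. 1 (1994), 797--808.

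\bibitem{LeB} C. LeBrun, Kodaira dimension and the Yamabe problem, Comm. Anal. Geom. 7 (1999), 133--156.

\bibitem{LMS} L. G. Lewis, J. P. May, M. Steinberger, Equivariant stable homotopy theory, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem{MT} G. Meng, C. H. Taubes, $\underline{\mathrm{SW}}=$ Milnor torsion, Math. Res. Lett. 3 (1996), 661--674.

\bibitem{Nak} N. Nakamura, Bauer--Furuta invariants under $\ZZ_2$-actions, arXiv:0705.1595.

\bibitem{Ser} J.-P. Serre, Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$, Symposium internacional de topolog\'ia algebraica, Mexico, 1958, 24--53.

\bibitem{Sung} C. Sung, Finite group actions and $G$-monopole classes on smooth 4-manifolds, arXiv:1108.3875.

\bibitem{Suv} I. \c{S}uvaina, On finite symmetries of simply connected four-manifolds, arXiv:1607.02776.

\bibitem{Sz} M. Szymik, Bauer--Furuta invariants and Galois symmetries, arXiv:2002.01739.

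\bibitem{SzGhost} M. Szymik, A non-trivial ghost kernel for complex projective spaces with symmetries, arXiv:1110.2283.

\bibitem{SzHopf} M. Szymik, A stable approach to the equivariant Hopf theorem, arXiv:2002.04880.

\bibitem{T1} C. H. Taubes, The Seiberg--Witten invariants and symplectic forms, Math. Res. Lett. 1 (1994), 809--822.

\bibitem{T2} C. H. Taubes, More constraints on symplectic forms from Seiberg--Witten invariants, Math. Res. Lett. 2 (1995), 9--13.

\bibitem{T3} C. H. Taubes, The Seiberg--Witten invariants and 4-manifolds with essential tori, Geom. Topol. 5 (2001), 441--519.

\end{thebibliography}

\end{document}
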